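\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{times,microtype,amsmath,amsthm,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wmi}{\textsc{wmi}\xspace}
\newcommand{\pot}{\textsc{pot}\xspace}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\OPT}{OPT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Sublinear-Pass Semi-Streaming Algorithms for Exact Matroid Intersection}
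\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matroid intersection in the semi-streaming model. The $n$ elements of two matroids arrive in a stream, and the memory is $\tO(r)$, where $r$ is the largest size of a common independent set. Approximation algorithms for this problem are well developed. For an exact solution, however, no bound below the $O(r\log r)$ passes of a direct augmenting-path simulation appears in the literature, even without weights. We show that a sublinear number of passes suffices. Our algorithm finds a \emph{maximum-weight} common independent set in $r^{2/3+o(1)}\polylog(nW)$ passes, where $W$ bounds the integer weights. The exponent equals the best published one for unweighted bipartite matching, a very special case. As corollaries, we obtain exact sublinear-pass algorithms for minimum-cost rainbow spanning trees and minimum-cost packings of arborescences.

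Our method resembles one technique with which Ghosh and Janfaza solve digraph problems, simulating a sequential computation in blocks that fit in memory, and adapts another, partitioning recursively around random pivots. Our main new ingredient is a random perturbation of the weights after which \emph{every} compactly described feasible dual solution has only $\tO(r)$ nearly tight elements. One pass then suffices for a long block of steps of a primal--dual algorithm.
\end{abstract}

\section{Introduction}

Given two matroids on the same weighted ground set, the matroid intersection problem asks for a heaviest set that is independent in both. It is a central polynomial-time problem of combinatorial optimization \cite{Edm70,Sch03}, and it contains bipartite matching, arborescences, and many constrained spanning tree problems. In its semi-streaming version, the elements arrive one at a time and the memory is nearly linear in the size $r$ of a largest solution. The goal is to use few passes.

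\paragraph{Motivation and Background.}
For bipartite matching on $N$ vertices, it was open for a long time whether $o(N)$ passes suffice for an exact answer. Assadi, Jambulapati, Jin, Sidford, and Tian \cite{AJJST22} achieved $N^{3/4+o(1)}$ passes for the unweighted problem. The recent reachability algorithm of Hoppenworth, Li, Mahabadi, and Tarnawski \cite{HLMT26} lowers this to $N^{2/3+o(1)}$. Both bounds rest on a $(1-\eps)$-approximation that takes $\tO(1/\eps)$ passes and whose space does not grow with $1/\eps$. That approximation exploits the fact that the dual linear program has only $N$ variables.

The dual program of matroid intersection has exponentially many variables, and less is known. Quanrud \cite{Qua24} computes a $(1-\eps)$-approximation in $O(\eps^{-1}\log n)$ passes, but with $O(\eps^{-1}r\log^2n)$ space. This exceeds the semi-streaming bound once $\eps$ is polynomially small. For exact solutions without weights, Cunningham's bound on shortest augmenting paths \cite{Cun86} gives $O(r\log r)$ passes, one for each layer of each breadth-first search. We know of no earlier exact algorithm with $\tO(r)$ space and $o(r)$ passes.

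\paragraph{Our Contributions with Comparison to Prior Work.}
We give such an algorithm for arbitrary matroids, and it handles weights. Our approach resembles the work of Ghosh and Janfaza \cite{GJ26} on digraphs. They run a long dynamic program by cutting it into blocks, each of which needs few enough edges to be loaded in one pass. We do the same to a primal--dual algorithm for matroid intersection. In their setting a block needs few edges because it has few vertices. In ours, even a single dual step may involve all $n$ elements. We show that perturbing the weights removes this obstacle for all steps simultaneously.

Block simulation leaves a small number of augmentations, each of which is a shortest-path computation. For these we use the other technique of \cite{GJ26}, recursive partitioning with pivots sampled at growing rates, which goes back to \cite{Fin18,JLS19}.

\subsection{Our Results}

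Our main result reduces weighted matroid intersection (\wmi) to finding an optimal shortest-path potential (\pot) in a digraph with parallel arcs. Both problems are defined in Section~\ref{sec:probs}.

\begin{theorem}\label{thm:main}
Given a $p$-pass semi-streaming algorithm for \pot on $O(r)$ vertices, there is an $\tO(\sqrt{rp}+p)$-pass algorithm for \wmi that uses $\tO(r)$ space and succeeds with probability at least $1-1/n$. In particular, \wmi can be solved exactly in $r^{2/3+o(1)}\polylog(nW)$ passes and $\tO(r)$ space.
\end{theorem}

The second sentence follows from the first and the next theorem.

\begin{theorem}\label{thm:pot}
On multidigraphs with $N$ vertices and integer lengths in $[0,C]$, \pot can be solved with failure probability $\zeta$ in $N^{1/3+o(1)}\polylog(C/\zeta)$ passes and $N\polylog(NC/\zeta)$ bits of space.
\end{theorem}

The exponent in Theorem~\ref{thm:pot} is due to \cite{HLMT26}, and we claim no improvement for shortest paths. Their theorem is stated for digraphs, whereas our reduction may produce the same arc many times. Repetitions can change the pass complexity of a problem \cite[Appendix~A]{GJ26}, so we prove the version we need in full.

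\begin{corollary}\label{cor:apps}
On $N$-vertex graphs with polynomially bounded integer costs, the following can be found exactly in $N^{2/3+o(1)}$ semi-streaming passes, with high probability:
\begin{itemize}
\item a minimum-cost spanning tree of an edge-colored graph that uses each color at most once;
\item a minimum-cost union of $t$ arc-disjoint spanning arborescences with a given root, for $t\le\polylog N$.
\end{itemize}
\end{corollary}

\subsection{Other Related Work}

Garg, Jordan, and Svensson \cite{GJS21} gave a one-pass $(1/2-\eps)$-approximation for weighted matroid intersection. Huang and Kobayashi \cite{HK26} gave auction-based approximations with constantly many passes. Dudeja and Grilnberger \cite{DG26} reduced weighted approximation to unweighted approximation. Interior point methods solve weighted bipartite matching on $m$ edges in $\tO(\sqrt m)$ semi-streaming passes \cite{LSZZZ23}, and flow problems in subquadratic space \cite{BSW26}.

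On the sequential side, we build on Frank's weight splitting \cite{Fra81}. Solving the weighted problem through a sequence of unweighted ones appears in \cite{HKK16}. Scaling algorithms that finish each scale with a few shortest-path computations appear in \cite{OA92,FZ95}.

\subsection{Technical Overview}

\paragraph{Block Simulation.}
We represent a dual solution by one base of each matroid, with an integer on every base element. A \emph{unit step} solves an unweighted problem on the tight elements. If that solution is $\delta$ elements short of a common base, the step lowers the dual value by $\delta$. It lowers no slack by more than $1$. Thus the next $\mu$ steps depend only on the elements whose current slack is below $\mu$.

To make these elements few, we add $\mu$ times a geometric random variable to each weight. For a fixed dual, an element is then exactly as likely to be violated as to be nearly tight. A dual with many nearly tight elements is therefore almost never feasible. There are only $2^{\tO(r)}$ duals, so a union bound covers all of them, and the algorithm may choose its duals adaptively. The memorylessness used here is familiar from exponential shifts \cite{MPX13}. Union bounds over compact duals were used for sampling in \cite{Ass24,Qua24}.

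Scaling keeps the duality gap at $\tO(r\mu)$. Hence $\tO(r/k)$ blocks bring $\delta$ down to $k$, after which $k$ calls to \pot finish the scale. We take $k\approx\sqrt{r/p}$.

\paragraph{Shortest Paths via Pivots.}
Suppose the vertices are split into small blocks and all arcs between blocks are long. Then distances can be computed in few passes, by the skeleton technique of \cite{HLMT26}. We enforce this condition by adding a penalty to the arcs between blocks. A distance-limited pivot recursion, in the spirit of \cite{CFR20,HLMT26}, then finds new blocks and shortcuts that tolerate a much larger penalty. A few rounds of this give $N^{o(1)}$-approximate distances. We turn these into exact potentials by a variant of the reductions in \cite{KS97,RHMGZ23}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes the model and the tools. Section~\ref{sec:wmi} proves the reduction in Theorem~\ref{thm:main}, and Section~\ref{sec:pot} proves Theorem~\ref{thm:pot}. Section~\ref{sec:cons} derives the applications.

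\section{Preliminaries}\label{sec:prelims}

\subsection{Notation, Terminology, and Model}

\paragraph{Notation and terminology.}
We use standard matroid terminology \cite{Sch03}. For a function $y$ and a set $A$, let $y(A)=\sum_{e\in A}y(e)$. For a base $B$ and an element $e$, let $C_B(e)$ be the unique minimal subset of $B$ that spans $e$. So $A\subseteq B$ spans $e$ if and only if $C_B(e)\subseteq A$. The notation $\tO$ hides factors polylogarithmic in $nW$, and $\log$ has base $2$.

\paragraph{The semi-streaming model.}
Each element arrives with its weight and an identifier in $\{1,\dots,n\}$, in an arbitrary order. The algorithm may ask whether a set of elements that it \emph{currently stores} is independent in either matroid. Space counts both stored elements and bits. We do not count running time.

\subsection{Problems}\label{sec:probs}

\begin{description}
\item \wmi (Weighted Matroid Intersection): Given matroids $\cM_1,\cM_2$ on an $n$-element set $E$ and integer weights $w$ with $|w(e)|\le W$, output a common independent set of maximum weight.
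\item \pot (Shortest-Path Potential): The stream lists arcs with nonnegative integer lengths $\ell$, and parallel arcs are allowed. A \emph{potential} is an integer function $\varphi$ on the vertices such that $\varphi(v)-\varphi(u)\le\ell(a)$ for every arc $a$ from $u$ to $v$. Given $s$ and a vertex $t$ reachable from $s$, output a potential with $\varphi(s)=0$ and $\varphi(t)=\dist(s,t)$.
\end{description}

One pass checks whether a function is a potential. Hence the failure probability of any algorithm for \pot can be reduced by repeating it and keeping the best valid answer.

\subsection{Basic Tools and Facts}

\begin{fact}[Edmonds \cite{Edm70}]\label{fact:edm}
Consider two matroids with rank functions $\rk_1,\rk_2$. The largest size of a common independent subset of a set $T$ equals the minimum of $\rk_1(T_1)+\rk_2(T_2)$ over partitions $T=T_1\sqcup T_2$.
\end{fact}

The augmenting-path algorithm finds both the subset and the partition. It needs only $O(|T|)$ words if it queries the arcs of the exchange graph on demand.

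\begin{fact}[Bellare and Rompel \cite{BR94}]\label{fact:br}
Let $\kappa\ge4$ be even. Let $X$ be a sum of $\kappa$-wise independent variables in $[0,1]$, with mean $m$. Then $\Pr[|X-m|\ge A]\le 8\big((\kappa m+\kappa^2)/A^2\big)^{\kappa/2}$ for every $A>0$.
\end{fact}

\section{Algorithm for Weighted Matroid Intersection}\label{sec:wmi}

We first normalize the instance. Loops of either matroid are ignored. One greedy pass finds a maximal common independent set, whose size $r_0$ lies in $[r/2,r]$. We may assume $r_0\ge1$. Add $2r_0$ dummy elements of weight $0$ as coloops of both matroids, and truncate both matroids to rank $2r_0$. The common bases are now exactly the original common independent sets, padded with dummies.

This changes $n$ and $r$ by constant factors. From now on both matroids have rank $r$, the dummies form a common base, and we seek a common base of maximum weight $\OPT(w)\ge0$.

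\subsection{Prices and Duals}

A \emph{price} $\pi$ for a matroid $\cM$ is given by a base $B$ and a function $y:B\to\ZZ$. It extends to all elements by
\[
\pi(e)=\min_{f\in C_B(e)}y(f),\qquad\text{and its value is}\qquad \val(\pi)=y(B).
\]
A stored price can be evaluated on any arriving element. The set $F_j=\{e:\pi(e)\ge j\}$ is the span of $\{f\in B:y(f)\ge j\}$. The \emph{level matroid} $\cM^\pi$ is the direct sum of the minors $(\cM|F_j)/F_{j+1}$ over $j\in\ZZ$. It has $B$ as a base, and we can test stored sets for independence in it using $B$.

\begin{lemma}\label{lem:price}
Let $\pi$ be the price given by $(B,y)$.
\begin{enumerate}
\item Every base $B'$ of $\cM$ has $\pi(B')\le\val(\pi)$. Equality holds if and only if $B'$ is a base of $\cM^\pi$. In that case $(B',\pi|_{B'})$ gives the same function $\pi$.
\item The minimal subset of $B$ that spans $e$ in $\cM^\pi$ is $\{f\in C_B(e):y(f)=\pi(e)\}$.
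\item For any stored set $T$, we can compute without a pass a price $\pi'\ge\pi+\mathbf 1_T$ of value $\val(\pi)+\rk_{\cM^\pi}(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\pi(B')-\val(\pi)=\sum_j\big(|B'\cap F_j|-\rk F_j\big)$, and no term is positive. All terms vanish exactly when $B'$ contains a basis of every $F_j$. This is the condition for $B'$ to be a base of $\cM^\pi$. It also means that $(B',\pi|_{B'})$ defines the same sets $F_j$.

(2) Let $j=\pi(e)$. A subset $A$ of $\{f\in B:y(f)=j\}$ spans $e$ in $(\cM|F_j)/F_{j+1}$ if and only if $C_B(e)\subseteq A\cup\{f\in B:y(f)>j\}$.

(3) Take a basis $A$ of $T$ in $\cM^\pi$, and extend it to a base $B'\subseteq A\cup B$ of $\cM^\pi$. Let $\pi'$ be given by $(B',\pi|_{B'}+\mathbf 1_A)$. By (1), it has the stated value and $\pi'\ge\pi$. Let $e\in T$. By (2), all members of $C_{B'}(e)$ of price $\pi(e)$ lie in $A$. The other members have price at least $\pi(e)+1$. So $\pi'(e)\ge\pi(e)+1$.
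\end{proof}

A \emph{dual} is a pair of prices $\pi_1,\pi_2$ for $\cM_1,\cM_2$. Its \emph{value} is $\val(\pi_1)+\val(\pi_2)$, and its \emph{height} is $\max_{i,e}|\pi_i(e)|$. Fix integer weights $c$. The \emph{slack} of $e$ is $\pi_1(e)+\pi_2(e)-c(e)$, and $e$ is \emph{tight} if its slack is $0$. The dual is \emph{feasible} if no slack is negative. By Lemma~\ref{lem:price}(1), a feasible dual has value at least $\OPT(c)$.

Let $I$ be a largest set of tight elements that is independent in both level matroids. The \emph{deficiency} of the dual is $\delta=r-|I|$. If a feasible dual has $\delta=0$, then $I$ is a common base whose weight equals the dual value, so both are optimal.

\subsection{Two Ways to Improve a Dual}

\begin{lemma}[Unit step]\label{lem:unit}
Suppose we store a feasible dual of deficiency $\delta$ and all its tight elements. Without a pass, we can compute a feasible dual whose value is smaller by $\delta$. No slack drops by more than $1$, and the height grows by at most $1$.
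\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:edm} to the tight elements in the two level matroids. This gives sets $T_1,T_2$ whose ranks sum to $r-\delta$. Apply Lemma~\ref{lem:price}(3) to $(\pi_1,T_1)$ and to $(\pi_2,T_2)$. The value grows by $r-\delta$, no slack drops, and every slack is now at least $1$. Finally, subtract $1$ from the second price everywhere, which lowers the value by $r$.
\end{proof}

\begin{lemma}[Long step]\label{lem:long}
Suppose we store a feasible dual of deficiency $\delta\ge1$ and all its tight elements. One call to \pot on at most $2r$ vertices gives a feasible dual of deficiency at most $\delta-1$. For some $D\ge0$, the value drops by $\delta D$ and the height grows by at most $D$.
\end{lemma}

\begin{proof}
Extend $I$ to a base $B_i$ of each level matroid. By Lemma~\ref{lem:price}(1), we may represent $\pi_i$ as $(B_i,y_i)$. Take disjoint copies of $B_1$ and $B_2$ as vertices, so that each $e\in I$ has two copies $e^1$ and $e^2$. Merge the copy of $B_1\setminus I$ into a vertex $s$, and the copy of $B_2\setminus I$ into a vertex $t$. There are two kinds of arcs.
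\begin{itemize}
\item For all $e\in E$, $f\in C_{B_1}(e)$, and $g\in C_{B_2}(e)$, there is an arc from $f$ to $g$ of length $y_1(f)+y_2(g)-c(e)$.
\item For all $e\in I$, there is an arc from $e^2$ to $e^1$ of length $0$.
\end{itemize}
The dual is feasible exactly when all these lengths are nonnegative. We generate the arcs of $e$ one by one when $e$ arrives, so a pass over the elements provides a pass over the arcs.

Let $\varphi$ be any potential with $\varphi(s)=0$ and $\varphi(t)=D\ge0$. Clamping it to $[0,D]$ keeps it a potential. Put $y_1'=y_1+\varphi$ and $y_2'=y_2-\varphi$. The length of an arc from $f$ to $g$ changes by $\varphi(f)-\varphi(g)$, so the new dual is feasible. For $e\in I$, there are arcs of length $0$ in both directions between $e^1$ and $e^2$, so $\varphi(e^1)=\varphi(e^2)$. Hence $I$ stays tight and the value drops by $\delta D$. Since $I\subseteq B_1\cap B_2$, it stays independent in both level matroids.

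If $t$ were unreachable, we could set $\varphi$ to $0$ on the reachable vertices and to an arbitrarily large $D$ elsewhere. The value would then fall below $\OPT(c)$, which is impossible. So we may take $\varphi$ from \pot. After the update, some $s$--$t$ path has length $0$.

Suppose that the deficiency is still $\delta$. Let $T_1,T_2$ be the partition of the new tight set from Fact~\ref{fact:edm}, and let $I_i=I\cap T_i$. The two ranks sum to $|I|$, so $I_i$ spans $T_i$ in the $i$th new level matroid. Consider an arc of length $0$ from $f$ to $g$, generated by $e$. Then $e$ is tight, and $f$ and $g$ attain the minima that define its two prices. By Lemma~\ref{lem:price}(2), $f\in I_1$ if $e\in T_1$, and $g\in I_2$ if $e\in T_2$. Therefore no arc of length $0$ leaves $\{s\}\cup\{e^1,e^2:e\in I_2\}$. This contradicts the existence of the path.
\end{proof}

\subsection{The Algorithm}

Let $\lambda=\lceil3\log n\rceil$ and $k=\lceil\sqrt{r/p}\,\rceil$. Multiply all weights by $r\lambda+1$, and keep calling them $w$. Let $\mu_0\ge1$ be the smallest power of two that is at least every weight, and let $H=9r\lambda\mu_0$.

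There are at most $(n(2H+1))^{2r}$ duals of height at most $H$. Choose an even $\kappa=\Theta(r\log(nW))$ such that $3^\kappa$ is at least $8n^2(1+\log\mu_0)$ times this number. Give the elements $\kappa$-wise independent uniform $\lambda$-bit strings, by storing a random polynomial of degree below $\kappa$ over the field of size $2^\lambda$. Let $\xi_e\in\{0,\dots,\lambda\}$ be the number of leading zeros in the string of $e$, and define
\[
w_\mu(e)=w(e)+\mu\,\xi_e .
\]
For $\mu=\mu_0,\mu_0/2,\dots,1$, we solve the problem with weights $w_\mu$ exactly, in two phases.

\paragraph{Phase 1: Blocks of Unit Steps.} While the deficiency exceeds $k$, each pass loads the nearly tight elements. We then take up to $\mu$ unit steps in memory.

\paragraph{Phase 2: Long Steps.} We remove the remaining deficiency with at most $k$ long steps.

\begin{algorithm}[H]
\caption{\textsc{Intersect}}
\begin{algorithmic}[1]
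\State let $B_1=B_2$ be the dummy base, with $y_1\equiv\mu_0$ and $y_2\equiv0$
\For{$\mu=\mu_0,\mu_0/2,\dots,1$} \Comment{slacks and deficiency refer to $w_\mu$}
  \State add $\lambda\mu$ to $y_1$ everywhere
  \Repeat \Comment{Phase 1}
    \State in one pass, store the elements of slack less than $\mu$, discarding the previous batch
    \State up to $\mu$ times: compute the deficiency; stop if it is at most $k$, and otherwise take a unit step
  \Until{a deficiency of at most $k$ has been found}
  \Repeat \Comment{Phase 2}
    \State in one pass, store the tight elements and compute $I$
    \State if $|I|<r$, take a long step
  \Until{$|I|=r$}
\EndFor
\State \Return $I$ without its dummies
\end{algorithmic}
\end{algorithm}

\subsection*{Correctness and Complexity Analysis}

The following lemma is the reason that a block fits in memory.

\begin{lemma}\label{lem:sparse}
With probability at least $1-2/n^2$, the following holds for all scales $\mu$. Every dual of height at most $H$ that is feasible for $w_\mu$ has fewer than $20\kappa$ elements of slack less than $\mu$.
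\end{lemma}

\begin{proof}
Except with probability $n2^{-\lambda}\le n^{-2}$, we have $\xi_e<\lambda$ for all $e$.

Fix $\mu$ and a dual, and let $j_e=\lfloor(\pi_1(e)+\pi_2(e)-w(e))/\mu\rfloor$. This number is not random. The slack of $e$ is negative if and only if $\xi_e>j_e$. It lies in $[0,\mu)$ if and only if $\xi_e=j_e$. Among the elements with $0\le j_e<\lambda$, let $X$ count those with $\xi_e=j_e$, and let $Y$ count those with $\xi_e>j_e$. If all $\xi_e<\lambda$, then our dual can violate the lemma only when $Y=0$ and $X\ge20\kappa$.

For $0\le j<\lambda$ we have $\Pr[\xi_e=j]=\Pr[\xi_e>j]=2^{-j-1}$. So $X$ and $Y$ have the same mean $m$. If $m\ge10\kappa$, apply Fact~\ref{fact:br} to $Y$ with $A=m$. If $m<10\kappa$, apply it to $X$ with $A=10\kappa$. In both cases
\[
\Pr[Y=0\text{ and }X\ge20\kappa]\le 8\,(0.11)^{\kappa/2}\le8\cdot3^{-\kappa}.
\]
By the choice of $\kappa$, these probabilities sum to at most $n^{-2}$ over all scales and duals.
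\end{proof}

\begin{lemma}\label{lem:correct}
Suppose that all calls to \pot succeed. Then the algorithm returns an optimal solution, every dual it builds has height at most $H$, and each scale takes $O(r\lambda/k+kp)$ passes.
\end{lemma}

\begin{proof}
An element that is not stored in a pass of Phase~1 has slack at least $\mu$. By Lemma~\ref{lem:unit}, its slack stays positive through the next $\mu-1$ unit steps. So each step of the block sees all tight elements.

We claim that scale $\mu$ starts with a dual that is feasible for $w$ and has value at most $\OPT(w)+2r\lambda\mu$. This is true for the initial dual, whose value is $r\mu_0$. After we add $\lambda\mu$ to $y_1$, the dual is feasible for $w_\mu$ and has value at most $\OPT(w)+3r\lambda\mu$. The value never falls below $\OPT(w_\mu)\ge\OPT(w)$. So it drops by at most $3r\lambda\mu$ during the scale.

Each unit step lowers the value by more than $k$. Hence Phase~1 takes at most $3r\lambda/k+1$ passes. By Lemma~\ref{lem:long}, Phase~2 reaches deficiency $0$ after at most $k$ calls to \pot. The value is then $\OPT(w_\mu)\le\OPT(w)+r\lambda\mu$. The dual is feasible for $w$ because $w\le w_\mu$. This proves the claim for the next scale.

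No step raises the height by more than it lowers the value. So scale $\mu$ raises the height by at most $\lambda\mu+3r\lambda\mu\le4r\lambda\mu$. The height therefore never exceeds $\mu_0+8r\lambda\mu_0\le H$.

The final base $I$ is optimal for $w_1$, so $w(I)\ge\OPT(w)-r\lambda$. All weights are multiples of $r\lambda+1$, and hence $I$ is optimal for $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(\log(nW))$ scales, and all lengths given to \pot are at most $\poly(nW)$. We amplify the calls so that all succeed with probability $1-n^{-2}$. By Lemma~\ref{lem:correct}, the output is then optimal and the number of passes is $\tO(\sqrt{rp}+p)$.

The memory holds one dual, the random polynomial, one batch of elements, and the workspace of \pot. By Lemma~\ref{lem:sparse}, this is $\tO(r)$. We abort if a space or pass bound is exceeded. The total failure probability is at most $3/n^2\le1/n$. Theorem~\ref{thm:pot} gives $p=r^{1/3+o(1)}\polylog(nW)$, and the final bound follows.
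\end{proof}

\section{Shortest-Path Potentials via Pivots and Blocks}\label{sec:pot}

In this section we prove Theorem~\ref{thm:pot}. We may assume that $N$ exceeds a large constant. A word has $O(\log(NC))$ bits, and $x=\lfloor N^{1/3}\rfloor$. The graphs we use consist of streamed arcs, whose lengths we may modify on arrival, together with stored arcs.

A graph is \emph{$\eta$-separated} if we store a partition of its vertices into \emph{blocks} of size at most $x$, and every arc between different blocks has length at least $\eta$.

\subsection{Searching in a Separated Graph}

A \emph{search} has a source, a direction, and a part $U$ of a stored vertex partition. It must report all vertices within a given radius of the source in $G[U]$, with their distances. The next proof adapts the skeleton technique of \cite{HLMT26}.

\begin{lemma}\label{lem:search}
In an $\eta$-separated graph, any family of searches of radius $\rho$ and total output size $Y$ can be run in $O((\rho/\eta+1)\log N+xY/N)$ passes and $O(N+Y)$ words.
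\end{lemma}

\begin{proof}
We run all searches together, and describe a forward one. Before round $j=0,1,\dots$, the vertices at distance below $j\eta$ are \emph{settled}. The round finds the \emph{new} vertices, which are the unsettled ones at distance below $\tau=\min\{(j+1)\eta,\rho+1\}$.

First, one pass relaxes the arcs out of settled vertices. It records as \emph{seeds} the unsettled vertices that receive a tentative distance below $\tau$. In round $0$, the source is the only seed. Every seed is new, so the seeds fit in memory. On a shortest path to a new vertex, the first unsettled vertex is a seed with the correct tentative distance. The rest of the path has length below $\eta$, so it stays in that seed's block.

For each block that contains a seed, let $A$ be its unsettled vertices in $U$. For $m=1,2,4,\dots$, load a \emph{skeleton} that keeps, for every $u\in A$, the shortest arcs to its $m$ nearest \emph{distinct} out-neighbors in $A$ (or to all, if there are fewer). A table of $m$ entries per vertex does this in one pass, even with parallel arcs. Run Dijkstra's algorithm in the skeleton from the seeds, and let $F$ be the set of vertices that get a distance below $\tau$. All of $F$ is new. Stop when $|F|<m$.

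At that point the skeleton gives the correct distance to every new vertex of the block. Otherwise, consider the first arc $(u,v)$ of a shortest path such that $u$ did not keep $v$. Then $u$ has its correct distance and kept $m$ neighbors that are no farther than $v$. All of them lie in $F$, a contradiction.

If the block has $z\ge1$ new vertices, we stop with $m\le2z$. So its skeletons need at most $4xz$ table entries in total, and all skeletons together need at most $4xY$. A single skeleton needs at most $2x^2\le N$ entries. For each round and each $m$, we pack the skeletons into passes so that every pass but the last handles between $N$ and $2N$ entries. The bound follows.
\end{proof}

\subsection{Recursive Partitioning}

\begin{lemma}\label{lem:boost}
There is $\sigma=N^{O(1/\log\log N)}$ with the following property. Let $G$ be $\eta$-separated, and let $\eta'=K\eta$ for a positive integer $K$. In $K\cdot N^{1/3+o(1)}$ passes and $N\polylog N$ words, we can either abort or build an $\eta'$-separated graph $G'$ on the same vertices with $\dist_{G'}\ge\dist_G$. For each fixed pair $u,v$, with probability at least $1-1/\log N$ we do not abort and
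\[
\dist_{G'}(u,v)\le\sigma\big(\dist_G(u,v)+\eta'N^{1/3}\big).
\]
\end{lemma}

\paragraph{Detailed description.}
Let $\gamma=\lceil\log N\rceil$ and $L=\lceil\log_\gamma N\rceil$. Define
\[
b_i=N/\gamma^i,\qquad q_i=\min\{1,\,20\ln N/b_{i+1}\},\qquad \Delta_i=\eta'\,4^{L-i}\big\lceil\sqrt{b_i/x}\,\big\rceil .
\]
Then $\eta'\le\Delta_{i+1}\le\Delta_i/4$ for $i<L$. With $T=20\gamma\ln N$, we also have $q_ib_i\le T$.

The only \emph{class} at level $0$ is the whole vertex set. For $i=0,\dots,L-1$, we do the following.
\begin{enumerate}
\item \textbf{Sampling.} Pick a uniform integer $\theta\in[\Delta_i,2\Delta_i)$. Independently, make each vertex of each level-$i$ class a \emph{pivot} with probability $q_i$.
\item \textbf{Searching.} For $u$ in a class $U$, let $\Out(u)$ and $\In(u)$ be the vertices within distance $\theta$ from $u$ and to $u$ in $G[U]$. Compute both sets for each pivot $u$. Store \emph{shortcut} arcs from $u$ to $\Out(u)$ and from $\In(u)$ to $u$, with these distances as lengths.
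\item \textbf{Labeling.} The \emph{label} of $v$ consists of the set of pivots $u$ with $v\in\Out(u)$ and the set of pivots $u$ with $v\in\In(u)$. If the two sets intersect, $v$ is \emph{removed}. In particular, all pivots are removed.
\item \textbf{Partitioning.} Within each class, group the remaining vertices by label. These groups are the classes at level $i+1$.
\end{enumerate}
Since $q_{L-1}=1$, no vertex remains at the end. The new blocks are the inclusion-maximal classes of size at most $x$, together with singletons for the vertices in no such class. To obtain $G'$, add the shortcuts to $G$, and then add $\eta'$ to the length of each arc between different new blocks. Clearly $G'$ is $\eta'$-separated and no distance decreases.

\subsection*{Correctness and Complexity Analysis}

We use the following counting argument, in the style of \cite{Fin18,JLS19}, twice.

\begin{lemma}\label{lem:kill}
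Let $X$ be a finite set with a relation ``kills''. Assume that for all $u,v\in X$, possibly equal, $u$ kills $v$ or $v$ kills $u$. Sample each member independently with probability $q$. Let $S$ count the members that no sampled member kills. Then $\EE S\le2/q$, and $\Pr[S>b]\le|X|e^{-qb/2}$ for all $b>0$.
\end{lemma}

\begin{proof}
Sort $X$ by increasing number of killers. There are at least $m(m+1)/2$ kills among the first $m$ members, so the $m$th member has at least $m/2$ killers. It survives with probability at most $e^{-qm/2}$. Sum this over all $m\ge1$ for the first claim, and over $m>b$ for the second.
\end{proof}

Call level $i$ \emph{good} if, in every level-$i$ class $U$, all in-balls and out-balls of radius $4\Delta_i$ in $G[U]$ have at most $b_i$ vertices.

\begin{lemma}\label{lem:good}
With probability at least $1-N^{-5}$, all levels are good and the construction meets the pass and space bounds of Lemma~\ref{lem:boost}.
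\end{lemma}

\begin{proof}
Level $0$ is good. At level $i$, fix $\theta$, a class $U$, and $v\in U$, and measure distances in $G[U]$. On $X=\Out(v)$, say that $u$ kills $z$ unless $\dist(z,u)\le\theta<\dist(u,z)$. This relation satisfies the hypothesis of Lemma~\ref{lem:kill}.

Suppose $v$ is not removed and $u\in X$ is a pivot. Then $v\in\In(u)\setminus\Out(u)$. The same holds for every $z$ in the next class of $v$, so $u$ does not kill $z$. Hence, except with probability $N^{-9}$, at most $b_{i+1}$ members of $X$ lie in that class. (If $q_i=1$, no vertex remains at all.) Since $\theta\ge4\Delta_{i+1}$, this bounds the out-ball of $v$ at level $i+1$. In-balls are symmetric.

By a Chernoff bound, level $i$ has at most $2q_iN$ pivots, except with probability $N^{-6}$. Its searches then have total output at most $4q_iNb_i\le4TN$. Their radius is at most $2\Delta_0=\eta K N^{1/3+o(1)}$. Lemma~\ref{lem:search} and a union bound finish the proof.
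\end{proof}

The construction aborts if it exceeds these bounds. It remains to bound the distances in $G'$.

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Fix a simple shortest $u$--$v$ path $P$ in $G$. Let $\Lambda=\ell(P)+\Delta_0$ and $\Gamma=36T^2$. We follow $P$ through the recursion. If we reach a level that is not good, we stop and count all later quantities as zero.

A \emph{piece} at level $i$ will be a subpath of $P$ of length at most $\Delta_i/\Gamma$, inside a level-$i$ class of size more than $x$. We form pieces by \emph{chopping} disjoint subpaths greedily. An arc that would exceed the length bound becomes a \emph{break}, and a new piece starts at its head. Chopping at level $i$ creates at most $\Gamma\ell(P)/\Delta_i$ breaks. At level $0$ we chop $P$ itself.

\paragraph{Processing one piece.}
Let $Q$ be a piece in a level-$i$ class $U$, and write $q=q_i$. Let $R(Q)$ be the set of vertices within distance $2\Delta_i$ to or from $Q$ in $G[U]$, and let $n_Q=|R(Q)|$. This set is covered by two balls of radius $3\Delta_i$ at the ends of $Q$. So $n_Q\le2b_i$ and $qn_Q\le2T$.

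A vertex $z$ has a \emph{fault} for each arc of $Q$ that leaves $\Out(z)$ and for each arc of $Q$ that enters $\In(z)$. For an arc $a$, each of these has probability at most $\ell(a)/\Delta_i$ over $\theta$, by the triangle inequality. So $z$ has at most $2/\Gamma$ faults in expectation. Call $z$ \emph{regular} if it has none. In that case $\Out(z)$ meets $Q$ in a suffix and $\In(z)$ meets $Q$ in a prefix, either of which may be empty.

Let $m$ be the number of pivots in $R(Q)$, and let $f$ be their total number of faults. The label changes at most $2m+2f$ times along $Q$. There are two cases.
\begin{itemize}
\item Suppose $f=0$ and some pivot $z$ has both $\In(z)$ and $\Out(z)$ meeting $Q$. We \emph{bypass} $Q$, which means that we replace it by two shortcuts through $z$.
\item Otherwise, the arcs at which the label changes become breaks, and they split $Q$ into runs. A run of removed vertices is bypassed through a pivot that removed it. A run in a class of size at most $x$ lies inside a new block, and we keep it. The other runs are the \emph{children} of $Q$. They are chopped into pieces for level $i+1$.
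\end{itemize}
Before chopping, $Q$ causes at most $5m+4f$ breaks and bypasses. In expectation this is at most $6qn_Q$.

We charge $6\Delta_i$ for each break or bypass at level $i$. This covers two shortcuts and two penalties. So the final walk in $G'$ has length at most $\ell(P)$ plus the total charge.

\paragraph{The children of a piece.}
For a child $Q'$, define $R(Q')$ and $n_{Q'}$ at level $i+1$, so that $R(Q')\subseteq R(Q)$. We claim that
\begin{equation}\label{eq:child}
\EE\sum_{Q'}\sqrt{n_{Q'}}\le5\sqrt{n_Q}.
\end{equation}
When $f\ge1$, there are at most $1+2m+2f\le(3+2m)f$ children. The pivots are independent of $\theta$, so
\begin{equation}\label{eq:fault}
\EE[(3+2m)f]\le qn_Q\cdot\frac2\Gamma\cdot(5+2qn_Q)\le1 .
\end{equation}
Thus these outcomes contribute at most $\sqrt{n_Q}$ to \eqref{eq:child}.

Now consider the outcomes in which $f=0$ and $Q$ is not bypassed. Let $Z=\sum_{Q'}n_{Q'}$ on these outcomes, and $Z=0$ on all others. No label recurs along $Q$ once it has changed. So the children lie in different classes, the sets $R(Q')$ are disjoint, and $Z\le n_Q$.

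Fix $\theta$, and let $X$ be the set of regular vertices $z$ such that $\Out(z)$ meets $Q$. Order $X$ by the first position of $Q$ in $\Out(z)$, with ties broken arbitrarily. Every member kills itself. If $z$ precedes $z'$, then $z$ kills $z'$ when $z'\notin\Out(z)$, and otherwise $z'$ kills $z$.

Suppose a regular vertex is counted in $Z$ because it reaches a child. Then it lies in $X$, it is not removed, and it shares its label with a vertex of $Q$ in its own $\Out$ set. We check that no pivot kills such a vertex.
\begin{itemize}
\item If a pivot $z$ kills a later $z'$, then $Q\cap\Out(z')\subseteq\Out(z)$ but $z'\notin\Out(z)$. So the label of $z'$ differs from all labels on $Q\cap\Out(z')$.
\item If a pivot $z'$ kills an earlier $z$, then $z\in\In(z')$. But $\In(z')$ misses $Q$, because $Q$ was not bypassed. So the label of $z$ differs from all labels on $Q$.
\end{itemize}
By Lemma~\ref{lem:kill}, these vertices contribute at most $2/q$ to $\EE Z$. By symmetry, so do the regular vertices that are reached from a child. The irregular vertices contribute at most $2n_Q/\Gamma\le1/q$. Therefore $\EE Z\le\min\{n_Q,5/q\}$.

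There are at most $1+2m$ children on these outcomes. Applying Cauchy--Schwarz twice bounds their contribution to \eqref{eq:child} by
\[
\EE\sqrt{(1+2m)Z}\le\sqrt{(1+2qn_Q)\min\{n_Q,5/q\}}\le\sqrt{11n_Q}.
\]
Since $1+\sqrt{11}<5$, this proves \eqref{eq:child}.

\paragraph{Summing the charges.}
Chopping is charged at most $6\Gamma\Lambda$ per level. Let $\Phi_i=\sum_Q\sqrt{n_Q}$, summed over the level-$i$ pieces. Chopping at level $i$ adds at most $\Gamma\Lambda/\Delta_i$ pieces, counting the first piece at level $0$. So it adds at most $\Gamma\Lambda\sqrt{2b_i}/\Delta_i\le\Gamma\Lambda\sqrt{2x}/\eta'$ to $\Phi_i$. With \eqref{eq:child}, this gives
\[
\EE\Phi_i\le5^{L}\,\Gamma\Lambda\sqrt x/\eta'.
\]

Consider first a level with $b_i\ge x$. The expected number of its other breaks and bypasses is at most $6q_i\sqrt{2b_i}\,\EE\Phi_i\le9T\,\EE\Phi_i/\sqrt{b_i}$. Each is charged $6\Delta_i\le12\cdot4^L\eta'\sqrt{b_i/x}$. So the expected charge is $O(20^LT\Gamma\Lambda)$.

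Consider next the levels with $b_i<x$, and let $M_i$ be the number of pieces at level $i$. At the first such level, $M_i$ is at most one more than the number of breaks so far. Each break was charged at least $\eta'$, so $\EE M_i=O(20^LLT\Gamma\Lambda/\eta')$. From this level on, a new class with a nonempty label lies in the ball of a pivot, so it has at most $x$ vertices. Hence all children have the empty label, and a piece with $f=0$ has at most one child. By \eqref{eq:fault}, $\EE M_{i+1}\le2\,\EE M_i+\Gamma\Lambda/\eta'$. Each piece causes at most $12T$ breaks and bypasses in expectation, and each is charged at most $6\cdot4^L\eta'$.

Altogether, the expected charge is $2^{O(L)}\polylog(N)\,\Lambda$. We have $L=O(\log N/\log\log N)$ and $\Delta_0=O(4^L\eta'N^{1/3})$. Markov's inequality and Lemma~\ref{lem:good} complete the proof.
\end{proof}

\begin{corollary}[Approximate balls]\label{cor:ball}
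There is an integer $\alpha=N^{O(1/\sqrt{\log\log N})}$ with the following property. Given a vertex $s$ and an integer $d\ge1$, in $N^{1/3+o(1)}$ passes and $N\polylog N$ words we can output a set of vertices that all lie within distance $\alpha d$ from $s$. Each vertex within distance $d$ is included with probability at least $1/2$.
\end{corollary}

\begin{proof}
Replace each length $\ell$ by $N\ell+d$. The graph is now $d$-separated, with singleton blocks. A distance of at most $d$ becomes at most $2Nd$.

Let $J=\lceil\sqrt{\log\log N}\rceil$ and $K=\lceil N^{2/(3J)}\rceil$, and apply Lemma~\ref{lem:boost} $J$ times. The result is $K^Jd$-separated, where $N^{2/3}\le K^J\le2^JN^{2/3}$. Let $\alpha=\lceil\sigma^J(2+J2^J)\rceil$. With probability at least $1-J/\log N$, a fixed distance that was originally at most $d$ is now at most $\alpha Nd$.

Output the ball of radius $\alpha Nd$ around $s$, using Lemma~\ref{lem:search}. After an abort, output $\{s\}$. Every distance is at least $N$ times its original value, so no vertex beyond distance $\alpha d$ is output.
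\end{proof}

\subsection{From Approximate Balls to Exact Potentials}

We take the union of $O(\log(NC/\zeta))$ independent runs of Corollary~\ref{cor:ball}. We may then assume that every approximate ball below contains the true ball. Put
\[
h=1+\lceil(\log\log N)^{1/4}\rceil,\qquad a=2\lceil N^{1/h}\rceil,\qquad d_m=(a\alpha)^m\quad(0\le m\le h).
\]
Then $N\le d_h\le\poly(N)$, and both $a$ and $\alpha^{h+1}$ are $N^{o(1)}$.

\begin{lemma}\label{lem:smooth}
With $O(ah)$ approximate balls, we can either certify $\dist(s,t)\le\alpha d_h$ or find a potential $\psi$ with $\psi(s)=0$ and $\psi(t)=a^{h-1}/2$.
\end{lemma}

\begin{proof}
A \emph{$d$-chain} is a sequence $S_0\subseteq S_1\subseteq\cdots$ in which $S_{j+1}$ contains all vertices within distance $d$ from $S_j$. We store it by recording the first set that contains each vertex. Let $S_0=\{s\}$, and let $S_1$ be an approximate ball of radius $d_h$. If $t\in S_1$, we have the certificate. Otherwise we have a $d_h$-chain that avoids $t$.

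We refine a $d_m$-chain into a $d_{m-1}$-chain by inserting $a-1$ sets between each $S_j$ and $S_{j+1}$. Each inserted set is an approximate ball of radius $d_{m-1}$ around the previous set. All inserted sets lie within distance $(a-1)\alpha d_{m-1}\le d_m-d_{m-1}$ from $S_j$. So $S_{j+1}$ contains everything within distance $d_{m-1}$ from them, as required.

One approximate ball performs one insertion for all $j$ at once. Let $A_j$ be the latest set between $S_j$ and $S_{j+1}$. Keep the arcs inside each of the disjoint sets $S_{j+1}\setminus A_j$. Redirect the arcs from $A_j$ into $S_{j+1}\setminus A_j$ so that they leave a common source, and drop all other arcs. Every path from this source corresponds to a path from a single $A_j$. Conversely, every path of length at most $d_{m-1}$ from $A_j$ is represented from its last vertex in $A_j$ onward.

After $h$ refinements we have a $1$-chain $S_0,\dots,S_{a^h}$. For $j<a^h$, let $Z_j$ be the set of vertices at distance $0$ from $S_j$. Then $S_j\subseteq Z_j\subseteq S_{j+1}$. One more approximate ball finds all $Z_j$ exactly, if we multiply the lengths by $2\alpha$ and use radius $1$. Define
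\[
\psi(v)=\big\lfloor\,|\{j<a^h:v\notin Z_j\}|\,/\,(2a)\big\rfloor .
\]
This has the stated values at $s$ and $t$. To see that it is a potential, it suffices to show that an arc of length $\ell$ leaves at most $2a\ell$ of the sets $Z_j$.

If $\ell=0$, the arc leaves none. If $\ell>d_h$, it leaves at most $a^h\le\ell$. Otherwise, let $m$ be least with $\ell\le d_m$, so that $a^m\le a\ell$. The sets whose indices are multiples of $a^m$ form a $d_m$-chain. Hence, if the tail lies in $Z_j$, then the head lies in every $Z_{j'}$ with $j'\ge j+2a^m$. The arc leaves at most $2a^m\le2a\ell$ sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Multiply all lengths by $Y=2\alpha d_h+1$. We maintain a potential $\varphi$ with $\varphi(s)=0$, initially zero. An arc from $u$ to $v$ has nonnegative reduced length $\ell_\varphi=\ell+\varphi(u)-\varphi(v)$. Let $D=\dist(s,t)-\varphi(t)$ be the reduced distance from $s$ to $t$.

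Let $\nu$ run down through the powers of two, from the first one above $YNC$ to $1$. For each $\nu$, repeatedly apply Lemma~\ref{lem:smooth} to the lengths $\lfloor\ell_\varphi/\nu\rfloor$. If it returns $\psi$, add $\nu\psi$ to $\varphi$. The result is a potential, and $D$ drops by $\nu a^{h-1}/2$. If it returns the certificate, then $D\le\nu(\alpha d_h+N)\le2\nu\alpha d_h$, and we move to the next $\nu$.

Each $\nu$ starts with $D\le4\nu\alpha d_h$. So it needs at most $8a\alpha^{h+1}+1=N^{o(1)}$ applications. At the end $D<Y$. Hence $\lceil\varphi/Y\rceil$ is a potential for the original integer lengths, and its value at $t$ is the original distance. We used $N^{o(1)}\log(NC)$ approximate balls, one after another, which gives the stated bounds.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
A rainbow spanning tree is a common independent set of size $N-1$ in the graphic matroid and the partition matroid of the colors.

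By a theorem of Edmonds (see \cite[Chapter~53]{Sch03}), an arc set is a union of $t$ arc-disjoint spanning arborescences exactly when two conditions hold. It must split into $t$ undirected spanning trees. It must also have $t$ arcs entering each non-root vertex and none entering the root. Such sets are the common independent sets of size $t(N-1)$ in the $t$-fold union of the graphic matroid and a partition matroid.

In both cases $r=\tO(N)$, and a stored set can be tested for independence in $\tO(N)$ space. Give each edge a weight equal to a large polynomial in $N$ minus its cost. A maximum-weight solution then has maximum size and, subject to that, minimum cost. Now apply Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:main} shows that exact matroid intersection needs only a sublinear number of passes, but it does not determine the optimal number. The $\Omega(\log r/\log\log r)$ lower bound for perfect matching \cite{GO13} carries over. Any improvement for \pot improves our bound through the term $\sqrt{rp}$.

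\section{AI Disclosure Statement}

This paper, including its proofs, was written by an AI model. It has not been checked by a human referee.

\end{document}
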